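\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\def\hat{\widehat}
\def\tilde{\widetilde}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\OP}{\mathcal{O}_P}
\newcommand{\X}{\bm X}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of Asymptotic Normality for the De-sparsified Lasso in Misspecified Cox Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \citet{kong2018} that the de-sparsified Lasso for a possibly misspecified Cox model is asymptotically normal when divided by its robust standard error. The proof includes the rates of the Lasso and of the nodewise Lasso, and it uses no empirical process or martingale theory. It rests on one differentiation of the Hessian and on Bernstein's inequality at a single time point. It also weakens the sparsity required of the inverse information matrix from $o(\{\sqrt n/\log p\}^{2/3})$ to $o(\sqrt n/\log p)$ entries per row. The original statement tacitly requires the asymptotic variance not to degenerate. We verify this for bounded hazard ratios and show by example that the statement is false without it.

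\medskip
\noindent\textbf{Keywords:} Cox regression, debiased Lasso, misspecification, sandwich variance, self-concordance
\end{abstract}

\section{Introduction}
Survival studies now often record more covariates than patients. The usual working model for such data is that of \citet{cox1972}, fitted with a Lasso penalty, and error bounds for this fit are due to \citet{huang2013} and \citet{kong2014}. Confidence intervals require the bias of the Lasso to be removed, as \citet{zhang2014}, \citet{vdg2014} and \citet{javanmard2014} did for linear and generalized linear models. Versions for a correctly specified Cox model were developed by \citet{fang2017}, \citet{yu2021} and \citet{xia2023}, who could use the martingale structure of the score.

That structure is lost under misspecification. In fixed dimension the partial likelihood estimator still converges to a pseudo-true parameter \citep{struthers1986} and is asymptotically normal with a sandwich variance \citep{lin1989}. The main result of \citet{kong2018}, Theorem~2 of their arXiv version, extends this to the de-sparsified Lasso in high dimension. Theirs is the only proof of it that we know. It factors the Hessian through an $n^2\times p$ matrix, inverts $n^2\times n^2$ weight matrices, and controls risk set averages uniformly in time by bracketing. The Lasso rate is stated without proof as an adaptation of \citet{kong2014}, and the normality of the score is taken from the fixed dimensional theory.

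Two observations allow us to prove all of these steps in a few pages. First, the derivative of the Hessian is an average of third central moments. Bounding one of the three factors gives the Lasso rate. Bounding another gives a single inequality, (\ref{key}) below, which controls the nodewise Lasso, its normalizing constant and the Taylor remainder, according to the vector substituted into it. Second, a risk set average is only ever evaluated at an observed time, and that time is independent of all observations but one. Conditioning on that observation leaves an ordinary sum of independent variables, so no supremum over time is needed.

Several ingredients are borrowed. The comparison of Hessians in (\ref{compare}) is essentially Lemma~3.2 of \citet{huang2013}, and its derivation from the third derivative is the self-concordance argument of \citet{bach2010}. The transfer of an eigenvalue bound to an entrywise close matrix follows \citet{vdg2009}. Estimated weights in the nodewise Lasso were handled by the Cauchy--Schwarz inequality in \citet{vdg2014} and \citet{kong2018}. The influence function is that of \citet{lin1989}, which we reach by the projection of \citet{hoeffding1948}. \citet{kuchibhotla2018} separates deterministic from probabilistic steps in a similar way for the unpenalized Cox estimator.

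\section{The de-sparsified Lasso and its robust variance}
A failure time $T$ has an arbitrary hazard $\lambda_0(t|\X)$ given $\X=(X^{(1)},\dots,X^{(p)})^T$, where $p\ge2$, and is conditionally independent of a censoring time $C$. We observe $n$ independent copies $O_i=(Y_i,\Delta_i,\X_i)$ of $O=(Y,\Delta,\X)$, with $Y=\min(T,C)$ and $\Delta=1(T\le C)$. The law $P$ of $O$ and the dimension $p$ may depend on $n$. The working Cox model has negative log partial likelihood
\[
l_n(\beta)=-\frac1n\sum_{i}\Delta_i\{\X_i^T\beta-\log\hat\mu_0(Y_i;\beta)\},\qquad
\hat\mu_0(t;\beta)=\frac1n\sum_k1(Y_k\ge t)e^{\X_k^T\beta}.
\]
Introduce the risk set weights, which sum to one over $k$, and the centered covariates
\[
\pi_{ik}(\beta)=\frac{1(Y_k\ge Y_i)e^{\X_k^T\beta}}{n\hat\mu_0(Y_i;\beta)},\qquad
D_{ik}(\beta)=\sum_l\pi_{il}(\beta)(\X_k-\X_l).
\]
In these terms the gradient, the Hessian and the score residuals are
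\begin{equation}\label{derivs}
\dot l_n=-\frac1n\sum_i\Delta_iD_{ii},\qquad
\ddot l_n=\frac1n\sum_{i,k}\Delta_i\pi_{ik}D_{ik}D_{ik}^T,\qquad
\hat v_i=\Delta_iD_{ii}-\sum_k\Delta_k\pi_{ki}D_{ki}.
\end{equation}

Fix a coordinate $j$, with unit vector $e_j$. The Lasso and the nodewise Lasso are any minimizers
\[
\hat\beta\in\arg\min_\beta\{l_n(\beta)+2\lambda\|\beta\|_1\},\qquad
\hat g\in\arg\min_{x:\,x_j=1}\{\tfrac12x^T\hat\Sigma x+\lambda_j\|x\|_1\},
\]
where $\hat\Sigma=\ddot l_n(\hat\beta)$. Put $\hat\tau_j^2=e_j^T\hat\Sigma\hat g$ and $\hat\Theta_j=\hat g/\hat\tau_j^2$. The de-sparsified estimator and its robust variance are
\[
\hat b_j=\hat\beta_j-\hat\Theta_j^T\dot l_n(\hat\beta),\qquad
\hat\sigma_j^2(\beta)=\frac1n\sum_i\{\hat\Theta_j^T\hat v_i(\beta)\}^2.
\]
These are the estimators of \citet{kong2018}, whose nodewise coefficient vector is $\hat\gamma_j=-\hat g_{-j}$.

\section{Theoretical properties}
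\subsection{Pseudo-true Parameter}
Write $Pf=\E f(O)$ and $\mu_0(t;\beta)=\E\hat\mu_0(t;\beta)$, and let $F(t)=P(Y\le t,\Delta=1)$. A vector $\beta_0$ determines a probability measure $P_t$ on the population at risk at time $t$ by
\[
P_tf=P(r_tf),\qquad r_t(O)=1(Y\ge t)e^{\X^T\beta_0}/\mu_0(t;\beta_0).
\]
The pseudo-true parameter $\beta_0$ and the information matrix $\Sigma$ are defined by
\begin{equation}\label{pseudo}
\E(\Delta\X)=\int P_t\X\,dF(t),\qquad
\Sigma=\int\{P_t(\X\X^T)-(P_t\X)(P_t\X)^T\}\,dF(t).
\end{equation}
Let $\Theta_j=\Sigma^{-1}e_j$, $\tau_j^2=1/\Theta_{jj}$ and $g=\tau_j^2\Theta_j$, so that $g_j=1$ and $\Sigma g=\tau_j^2e_j$. The influence function of the score, which has mean zero, and the asymptotic variance are
\[
v_i=\Delta_i(\X_i-P_{Y_i}\X)-\int r_t(O_i)(\X_i-P_t\X)\,dF(t),\qquad
\sigma_j^2=\E(\Theta_j^Tv_1)^2.
\]

\subsection{Asymptotic Distribution}
Let $s_0$ be the number of nonzero entries of $\beta_0$, and $s_j$ that of $g_{-j}$. Set
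\[
s=1+s_0+s_j,\qquad \rho=\sqrt{\log p/n}.
\]
For vectors and matrices, $\|\cdot\|_\infty$ is the largest absolute entry. The constants below do not depend on $n$.

\begin{assumption}\label{a1} $\|\X\|_\infty\le K_1$.\end{assumption}
\begin{assumption}\label{a2} $|\X^T\beta_0|\le K_2$.\end{assumption}
\begin{assumption}\label{a3} $R:=\max_{k,l\le n}|g^T(\X_k-\X_l)|=\OP(1)$.\end{assumption}
\begin{assumption}\label{a4} All eigenvalues of $\Sigma$ are at least $\kappa>0$.\end{assumption}
\begin{assumption}\label{a5} $Y\le\tau$ and $P(Y\ge\tau)\ge\xi>0$.\end{assumption}
\begin{assumption}\label{a6} $s=o(\sqrt n/\log p)$.\end{assumption}
\begin{assumption}\label{a7} $\lambda\asymp\rho$ and $\lambda_j\asymp\rho$, with sufficiently large constants.\end{assumption}

The numbering matches that of \citet{kong2018}. Their third assumption bounds the numbers $\{e^{\X_k^T\beta_0}/\hat\mu_0(Y_i;\beta_0)\}^{1/2}(g-e_j)^TD_{ik}(\beta_0)$ for all $i,k$. It implies ours, because the square root is at least $e^{-K_2}$ and $D_{ik}-D_{il}=\X_k-\X_l$. Their sixth asks for $s_0=o(\sqrt n/\log p)$ and $s_j=o(\{\sqrt n/\log p\}^{2/3})$. It implies ours unless $s_0=s_j=0$, an easy case covered at the end of Section~\ref{sec:proofthm}. Large constants in Assumption~\ref{a7} are the usual convention, and their proof uses it too, since the penalties there must dominate the noise. For us it suffices that $\min(\lambda,\lambda_j)\ge2(A_0+1)\rho$, with $A_0$ as in Lemma~\ref{lem:event}.

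The theorem follows from three lemmas. Lemma~\ref{lem:event} supplies an event on which the proof of Lemma~\ref{lem:lasso} is deterministic. Lemma~\ref{lem:score} concerns only the fixed direction $\Theta_j$ and involves no Lasso. Write $H=\ddot l_n(\beta_0)$.

\begin{lemma}\label{lem:event}
Under Assumptions \ref{a1}--\ref{a6} there is a constant $A_0$ such that, for every $A\ge A_0$, the event
\[
\mathcal E_A=\big\{\max\big(\|\dot l_n(\beta_0)\|_\infty,\ \|H-\Sigma\|_\infty,\ \|(H-\Sigma)g\|_\infty\big)\le A\rho\big\}
\]
has probability at least $1-2\{A_0/(Ap)\}^2-o(1)$.
\end{lemma}

\begin{lemma}\label{lem:lasso}
Under Assumptions \ref{a1}--\ref{a7},
\[
\|\hat\beta-\beta_0\|_1+\|\hat\Theta_j-\Theta_j\|_1=\OP(s\rho),\qquad
\hat b_j-\beta_{0j}=-\Theta_j^T\dot l_n(\beta_0)+\OP(s\rho^2).
\]
\end{lemma}

\begin{lemma}\label{lem:score}
Under Assumptions \ref{a1}--\ref{a6},
\[
-\Theta_j^T\dot l_n(\beta_0)=\frac1n\sum_i\Theta_j^Tv_i+\OP(n^{-1}),\qquad
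\frac1n\sum_i\big[\Theta_j^T\{\hat v_i(\beta_0)-v_i\}\big]^2=\OP(n^{-1}).
\]
\end{lemma}

\citet{kong2018} state their theorem with $\hat\sigma_j(\beta_0)$ and work with the computable $\hat\sigma_j(\hat\beta)$ in its proof. Below, $\hat\sigma_j$ denotes either one.

\begin{theorem}\label{thm}
Under Assumptions \ref{a1}--\ref{a7},
\begin{equation}\label{main}
\sqrt n(\hat b_j-\beta_{0j})=\frac1{\sqrt n}\sum_i\Theta_j^Tv_i+\OP\Big(\frac{s\log p}{\sqrt n}\Big),\qquad
\hat\sigma_j=\sigma_j+\OP(s\rho).
\end{equation}
If $\sigma_j$ is bounded away from zero, or more generally if $s\log p/\sqrt n=o(\sigma_j)$, then
\begin{equation}\label{student}
\sqrt n(\hat b_j-\beta_{0j})/\hat\sigma_j=V_j+o_P(1),\qquad
V_j=\frac1{\sigma_j\sqrt n}\sum_i\Theta_j^Tv_i\ \xrightarrow{d}\ \mathcal N(0,1).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Under Assumptions \ref{a1}--\ref{a7} and a correctly specified Cox model, (\ref{student}) holds, also with $\tilde\sigma_j=(\hat\Theta_j^T\hat\Sigma\hat\Theta_j)^{1/2}$ in place of $\hat\sigma_j$.
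\end{corollary}

\subsection{Nondegeneracy of the Variance}
\citet{kong2018} list no lower bound on $\sigma_j$, although their proof divides $o_P(1)$ terms by the standard error. The next two results explain the status of this condition. Neither is used in the proof of Theorem~\ref{thm}. The first shows that the condition is automatic for bounded hazard ratios, as in their example $\lambda_0(t|\X)=\lambda_1(t)\exp\{\gamma(X^{(1)})^2\}$. The second shows that no proof can omit it.

\begin{proposition}\label{prop:pos}
Suppose that Assumptions \ref{a1}, \ref{a2}, \ref{a4} and \ref{a5} hold and that $\lambda_0(t|x)\le K_4\lambda_0(t|x')$ for all $t\le\tau$ and all covariate values $x,x'$. Then $\sigma_j$ is bounded away from zero.
\end{proposition}

\begin{proposition}\label{prop:neg}
There are laws with $p=n$ and $s_0=s_2=1$, and tuning parameters with arbitrarily large constants, which satisfy all seven assumptions of \citet{kong2018} and for which $\sqrt n(\hat b_2-\beta_{02})/\hat\sigma_2\to\infty$ in probability.
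\end{proposition}

\appendix
\section{Appendix}

\subsection{Notation}
Throughout, $n$ is large and $K$ is a constant that may change from line to line. The empirical measure is $\Pn$. We write $\|a\|_n^2=n^{-1}\sum_ia_i^2$ for $a\in\mathbb R^n$, and $\|u\|_M^2=u^TMu$ for a positive semidefinite matrix $M$. Put $Z=g^T(\X-\E\X)$. Since $g$ minimizes $x^T\Sigma x$ subject to $x_j=1$, and has at most $s$ nonzero entries,
\begin{equation}\label{gbound}
\kappa\le\kappa\|g\|_2^2\le\tau_j^2\le\Sigma_{jj}\le K_1^2,\qquad \|g\|_1\le K\sqrt s,\qquad |Z|\le K\sqrt s.
\end{equation}
The event $\Omega=\{\Pn1(Y\ge\tau)\ge\xi/2\}$ has probability tending to one. For all $t\le\tau$, Assumptions \ref{a2} and \ref{a5} give $r_t\le K$ and, on $\Omega$, $\Pn r_t\ge1/K$. The empirical risk set average $\hat P_tf=\Pn(r_tf)/\Pn r_t$ satisfies $\hat P_{Y_i}f=\sum_k\pi_{ik}(\beta_0)f(O_k)$ and
\begin{equation}\label{ratio}
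(\hat P_tf-P_tf)\,\Pn r_t=\Pn\{r_t(f-P_tf)\}.
\end{equation}

\subsection{A Technical Lemma}
We use Bernstein's inequality in moment form \citep[Theorems 2.3 and 2.10]{blm2013}. If $U_k$ are independent and centered, $|U_k|\le b$ and $q\ge2$, then $\|\sum U_k\|_{L^q}\le K\{(q\sum\E U_k^2)^{1/2}+qb\}$ with a universal constant $K$.

\begin{lemma}\label{lem:moment}
Under Assumptions \ref{a1}--\ref{a6}, $\E Z^2\le K$. If $2\le q\le n/s$ and $|h(o,o')|\le K\{1+|Z(o')|\}$ for all $o,o'$, then for each $i$,
\begin{equation}\label{bern}
\|(\Pn-P)h(O_i,\cdot)\|_{L^q}\le K\sqrt{q/n}.
\end{equation}
Consequently, if $|f|\le K(1+|Z|)$, then $|P_tf|\le K$ and
\begin{equation}\label{risk}
\|\Pn r_{Y_i}-1\|_{L^q}+\|1_\Omega(\hat P_{Y_i}f-P_{Y_i}f)\|_{L^q}\le K\sqrt{q/n}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a constant $m$ such that $R\le m$ with probability at least $1/2$. Splitting the sample into disjoint pairs gives $\Pr(|Z_1-Z_2|\le m)^{\lfloor n/2\rfloor}\ge1/2$, so $\Pr(|Z_1-Z_2|>m)\le K/n$. By (\ref{gbound}), $2\E Z^2=\E(Z_1-Z_2)^2\le m^2+Ks/n\le K$.

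The variables $h(O_i,O_k)-Ph(O_i,\cdot)$ are bounded by $K\sqrt s$. Given $O_i$, those with $k\ne i$ are independent and centered, with variance at most $K$. Hence the left side of (\ref{bern}) is at most $K(\sqrt{q/n}+q\sqrt s/n)\le K\sqrt{q/n}$. For (\ref{risk}), take $h(O_i,\cdot)=r_{Y_i}$ and $h(O_i,\cdot)=r_{Y_i}(f-P_{Y_i}f)$, and use (\ref{ratio}).
\end{proof}

\subsection{Proof of Lemma \ref{lem:event}}
\begin{proof}
Each entry of $-\dot l_n(\beta_0)$, $H$ or $Hg$ has one of the forms
\[
\frac1n\sum_i\Delta_i\{X_i^{(k)}-\hat P_{Y_i}X^{(k)}\},\qquad
\frac1n\sum_i\Delta_i\{\hat P_{Y_i}(X^{(k)}f)-\hat P_{Y_i}X^{(k)}\,\hat P_{Y_i}f\},
\]
where $f$ is $Z$ or a coordinate of $\X$. Take $q=4\log p$ and replace $\hat P_{Y_i}$ by $P_{Y_i}$. Since $\hat P_tX^{(k)}$ and $P_tf$ are bounded, (\ref{risk}) and Minkowski's inequality show that the change has $L^q$ norm at most $K\rho$ on $\Omega$. What remains is an average of bounded independent variables. By (\ref{pseudo}) its mean is the corresponding entry of $0$, $\Sigma$ or $\Sigma g$, and by (\ref{bern}) it is within $K\rho$ of that mean in $L^q$. There are at most $2p^2$ entries, so Markov's inequality gives $\Pr(\Omega\setminus\mathcal E_A)\le2p^2(K/A)^{4\log p}$. Take $A_0=eK$.
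\end{proof}

\subsection{Proof of Lemma \ref{lem:lasso}}\label{sec:prooflasso}
\begin{proof}
By passing to subsequences we may assume that $p\to\infty$ or that $p$ is fixed. Take $A=A_0$ in the first case and any $A\ge A_0$ in the second. We argue deterministically on $\mathcal E_A\cap\{R\le K_3\}$, letting $K$ depend on $A$ and $K_3$. This suffices, because the probability of this event can be made arbitrarily close to one.

\emph{Step 1: an inequality for both Lasso problems.} Let $x$ have support $S$ with $|S|\le s$. For every $u$,
\[
\kappa\|u_S\|_1^2\le s\|u\|_\Sigma^2\le s\|u\|_H^2+As\rho\|u\|_1^2 .
\]
As $s\rho\to0$, it follows that
\[
\|x\|_1-\|x+u\|_1\le2\|u_S\|_1-\|u\|_1\le K\sqrt s\|u\|_H-\tfrac12\|u\|_1 .
\]
Suppose that $x+u$ minimizes $G+\nu\|\cdot\|_1$ over a convex set containing $x$, where $G$ is differentiable and $\nu$ is $2\lambda$ or $\lambda_j$. Moving from $x+u$ toward $x$ shows that $u^T\dot G(x+u)\le\nu(\|x\|_1-\|x+u\|_1)$. By Assumption~\ref{a7}, therefore,
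\begin{equation}\label{basic}
u^T\dot G(x+u)+(A+1)\rho\|u\|_1\le K\rho\sqrt s\,\|u\|_H .
\end{equation}
For fixed $p$ this holds whatever $A$ is, since $\|H-\Sigma\|_\infty\to0$ then gives $\|u\|_1\le K\|u\|_H$.

\emph{Step 2: the Lasso.} Put $\delta=\hat\beta-\beta_0$, $d=2K_1\|\delta\|_1$ and $H_\alpha=\ddot l_n(\beta_0+\alpha\delta)$ for $0\le\alpha\le1$. Along this segment $\partial_\alpha\pi_{ik}=\pi_{ik}\delta^TD_{ik}$. Moreover $\partial_\alpha D_{ik}$ does not depend on $k$, and $\sum_k\pi_{ik}D_{ik}=0$. Thus (\ref{derivs}) gives, for all $u$ and $w$,
\begin{equation}\label{third}
\partial_\alpha\,u^TH_\alpha w=\frac1n\sum_{i,k}\Delta_i\pi_{ik}\,(u^TD_{ik})(w^TD_{ik})(\delta^TD_{ik}).
\end{equation}
Take $w=u$ and use $|\delta^TD_{ik}|\le d$. Then $\big|\partial_\alpha\|u\|_{H_\alpha}^2\big|\le d\|u\|_{H_\alpha}^2$, so
\begin{equation}\label{compare}
e^{-\alpha d}\|u\|_H^2\le\|u\|_{H_\alpha}^2\le e^{\alpha d}\|u\|_H^2 .
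\end{equation}
Since $\int_0^1e^{-\alpha d}\,\mathrm d\alpha\ge1/(1+d)$, we obtain
\[
\delta^T\dot l_n(\hat\beta)=\delta^T\dot l_n(\beta_0)+\int_0^1\|\delta\|_{H_\alpha}^2\,\mathrm d\alpha
\ge-A\rho\|\delta\|_1+\frac{\|\delta\|_H^2}{1+d}.
\]
Now (\ref{basic}) with $G=l_n$ and $x=\beta_0$ gives
\[
\frac{\|\delta\|_H^2}{1+d}+\rho\|\delta\|_1\le K\rho\sqrt s\,\|\delta\|_H .
\]
The first term on the left yields $\|\delta\|_H\le K\rho\sqrt s(1+d)$, and then the second yields $d\le Ks\rho(1+d)$. As $s\rho\to0$,
\begin{equation}\label{rate}
d\le1,\qquad\|\delta\|_H\le K\rho\sqrt s,\qquad\|\delta\|_1\le Ks\rho .
\end{equation}

\emph{Step 3: the main inequality.} Take $w=g$ in (\ref{third}), and this time use $|g^TD_{ik}|\le R$. The Cauchy--Schwarz inequality and (\ref{compare}) give $|u^T(H_\alpha-H)g|\le eR\|u\|_H\|\delta\|_H$. Recalling (\ref{rate}) and $\Sigma g=\tau_j^2e_j$, we find
\begin{equation}\label{key}
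|u^T(H_\alpha g-\tau_j^2e_j)|\le A\rho\|u\|_1+K\rho\sqrt s\,\|u\|_H
\qquad(u\in\mathbb R^p,\ 0\le\alpha\le1).
\end{equation}

\emph{Step 4: three substitutions.} First let $u=\hat g-g$. Since $u_j=0$ and $\hat\Sigma=H_1$,
\[
u^T\hat\Sigma\hat g=\|u\|_{H_1}^2+u^T(H_1g-\tau_j^2e_j).
\]
Insert this in (\ref{basic}), with $G=\frac12\|\cdot\|_{\hat\Sigma}^2$ and $x=g$. By (\ref{compare}) and (\ref{key}),
\[
e^{-1}\|u\|_H^2+\rho\|u\|_1\le K\rho\sqrt s\,\|u\|_H,
\]
so $\|\hat g-g\|_H\le K\rho\sqrt s$ and $\|\hat g-g\|_1\le Ks\rho$.

Next let $u=e_j$ in (\ref{key}), and note that $\|e_j\|_{H_\alpha}\le2K_1$. With the Cauchy--Schwarz inequality,
\[
|\hat\tau_j^2-\tau_j^2|\le|e_j^TH_1(\hat g-g)|+|e_j^T(H_1g-\tau_j^2e_j)|\le K\rho\sqrt s .
\]
By (\ref{gbound}), the vector $\hat\Theta_j-\Theta_j=(\hat g-g)/\hat\tau_j^2+(\hat\tau_j^{-2}-\tau_j^{-2})g$ thus has $\ell_1$ norm at most $Ks\rho$.

Finally, the definition of $\hat b_j$ gives
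\begin{equation}\label{decomp}
\hat b_j-\beta_{0j}+\Theta_j^T\dot l_n(\beta_0)
=-\tau_j^{-2}\int_0^1\delta^T(H_\alpha g-\tau_j^2e_j)\,\mathrm d\alpha-(\hat\Theta_j-\Theta_j)^T\dot l_n(\hat\beta).
\end{equation}
Both terms on the right are at most $Ks\rho^2$ in absolute value. For the first, use (\ref{key}) with $u=\delta$ and (\ref{rate}). For the second, use the Karush--Kuhn--Tucker (KKT) bound $\|\dot l_n(\hat\beta)\|_\infty\le2\lambda$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:score}}
\begin{proof}
By (\ref{gbound}) we may replace $\Theta_j$ by $g$, and we may work on $\Omega$. Let $a_i=\hat P_{Y_i}Z-P_{Y_i}Z$ and $c_i=\Pn r_{Y_i}-1$. By (\ref{risk}) with $q=2$, $\|a\|_n+\|c\|_n=\OP(n^{-1/2})$. Define
\[
h_{ik}=\Delta_ir_{Y_i}(O_k)(Z_k-P_{Y_i}Z),\qquad
h^\circ_{ik}=h_{ik}-\int r_t(O_k)(Z_k-P_tZ)\,dF(t).
\]
Both are bounded by $K(1+|Z_k|)$, so they have bounded second moments. For $i\ne k$, the variable $h^\circ_{ik}$ has mean zero given $O_i$, and also given $O_k$. Two such variables are therefore uncorrelated unless they have the same unordered pair of indices. Treating the diagonal terms by the triangle inequality, we get
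\begin{equation}\label{degenerate}
\Big\|\frac1{n^2}\sum_{i,k}h^\circ_{ik}\Big\|_{L^2}\le\frac Kn,\qquad
\Big\|\frac1n\sum_kh^\circ_{ki}\Big\|_{L^2}\le\frac K{\sqrt n}.
\end{equation}

By (\ref{ratio}), $\Delta_ia_i(1+c_i)=n^{-1}\sum_kh_{ik}$. Substituting this in $-g^T\dot l_n(\beta_0)=n^{-1}\sum_i\Delta_i(Z_i-P_{Y_i}Z-a_i)$ gives
\[
-g^T\dot l_n(\beta_0)-\frac1n\sum_ig^Tv_i=\frac1n\sum_i\Delta_ia_ic_i-\frac1{n^2}\sum_{i,k}h^\circ_{ik}=\OP(n^{-1}).
\]
Similarly, substituting $\pi_{ki}(\beta_0)=r_{Y_k}(O_i)/\{n(1+c_k)\}$ in (\ref{derivs}) gives
\[
g^T\{\hat v_i(\beta_0)-v_i\}=-\Delta_ia_i-\frac1n\sum_kh^\circ_{ki}+\frac1n\sum_k\frac{h_{ki}c_k+\Delta_kr_{Y_k}(O_i)a_k}{1+c_k}.
\]
The last term is at most $K(1+|Z_i|)(\|a\|_n+\|c\|_n)$ in absolute value. With (\ref{degenerate}) and $\E Z^2\le K$, each of the three terms has $\|\cdot\|_n$ norm $\OP(n^{-1/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{sec:proofthm}
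\begin{proof}
The first part of (\ref{main}) follows at once from Lemmas \ref{lem:lasso} and \ref{lem:score}. For the second, work on $\Omega\cap\{\|\delta\|_1\le1\}$, where $\delta=\hat\beta-\beta_0$. There $\pi_{ik}(\beta_0)\le K/n$ and $|\pi_{ik}(\hat\beta)-\pi_{ik}(\beta_0)|\le K\|\delta\|_1/n$. Since
\[
\hat v_i=\sum_l\Big(\Delta_i\pi_{il}-\sum_k\Delta_k\pi_{ki}\pi_{kl}\Big)(\X_i-\X_l),
\]
we have, for $\beta\in\{\beta_0,\hat\beta\}$,
\[
\max_i|\hat\Theta_j^T\hat v_i(\beta)-\Theta_j^T\hat v_i(\beta_0)|\le K\|\hat\Theta_j-\Theta_j\|_1+KR\|\delta\|_1=\OP(s\rho).
\]
Put $\psi_i=\Theta_j^Tv_i$. Lemma~\ref{lem:score} and the triangle inequality now give $\hat\sigma_j=\|\psi\|_n+\OP(s\rho)$.

The $\psi_i$ are independent, identically distributed and centered, with $|\psi_i|\le K\sqrt s$. If $\sigma_j=0$ they vanish, and otherwise
\[
\E(\|\psi\|_n-\sigma_j)^2\le\frac{\E(\|\psi\|_n^2-\sigma_j^2)^2}{\sigma_j^2}\le\frac{\E\psi_1^4}{n\sigma_j^2}\le\frac{Ks}n .
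\]
This completes (\ref{main}). If $s\log p/\sqrt n=o(\sigma_j)$, both remainders in (\ref{main}) are $o_P(\sigma_j)$. Also $|\psi_i|\le K\sqrt s=o(\sigma_j\sqrt n)$, so Lindeberg's central limit theorem applies to $V_j$. This proves (\ref{student}).
\end{proof}

When $s_0=s_j=0$, the sparsity assumption of \citet{kong2018}, read literally, lets $p$ grow at any rate. The conclusion (\ref{student}) still holds if $\sigma_j$ is bounded away from zero. Indeed $Z$ is then bounded, so Lemma~\ref{lem:moment} holds for every $q\ge2$, and Lemmas \ref{lem:event} and \ref{lem:score} remain valid. On $\mathcal E_{A_0}$ the KKT inequalities hold strictly at $\beta_0=0$ and at $g=e_j$, so $\hat\beta=\beta_0$ and $\hat g=g$. The factor $\hat\tau_j^2=H_{jj}=\tau_j^2+o_P(1)$ cancels from the studentized statistic, and Lemma~\ref{lem:score} and the last paragraph of the proof finish the argument.

\subsection{Proof of Corollary \ref{cor}}
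\begin{proof}
Under the Cox model, $1(Y_i\le t,\Delta_i=1)$ has compensator $\int_0^tr_{t'}(O_i)\,dF(t')$, and $v_i$ is the integral of $\X_i-P_t\X$ against the resulting martingale. Hence $\E v_iv_i^T=\Sigma$ and $\sigma_j^2=\tau_j^{-2}\ge K_1^{-2}$. On the event of Section~\ref{sec:prooflasso} we have $|g^THg-\tau_j^2|\le A\rho\|g\|_1\to0$ and $d\to0$, so (\ref{compare}) gives $\|\Theta_j\|_{\hat\Sigma}-\sigma_j\to0$. Finally, $\big|\tilde\sigma_j-\|\Theta_j\|_{\hat\Sigma}\big|\le2K_1\|\hat\Theta_j-\Theta_j\|_1\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pos}}
\begin{proof}
Let $d\Lambda(t)=dF(t)/\mu_0(t;\beta_0)$. Then $\Lambda(\tau)\le K$. Since $dF(t)=\E\{1(Y\ge t)\lambda_0(t|\X)\}\,dt$, also $d\Lambda(t)\le K\lambda_0(t|x)\,dt$ for every $x$. Put
\[
\zeta(t)=\Theta_j^T(\X-P_t\X),\qquad \eta(t)=\zeta(t)-e^{\X^T\beta_0}\int_0^t\zeta\,d\Lambda .
\]
For an observation with $\Delta=1$, $\Theta_j^Tv$ equals $\eta(Y)$. Gronwall's inequality gives $|\zeta(t)|\le|\eta(t)|+K\int_0^t|\eta|\,d\Lambda$. Therefore
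\[
K_1^{-2}\le\Theta_j^T\Sigma\Theta_j=\E\int_0^Ye^{\X^T\beta_0}\zeta^2\,d\Lambda
\le K\,\E\int_0^Y\eta(t)^2\lambda_0(t|\X)\,dt=K\,\E\{\Delta\eta(Y)^2\}\le K\sigma_j^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:neg}}
\begin{proof}
\emph{The law.} Let $\phi$ be the continuous piecewise linear function that interpolates $1+\log t$ at the knots $1,1+1/n,\dots,2$ and has slope one outside $[1,2]$. Let $T$ have density $f\propto e^{-\phi}$ on $(0,\infty)$, and let $C=\tau=2$. Put $W=\log\phi'(T)\in[-\log2,0]$ and $\gamma=1/\log n$. With symmetric signs $\epsilon_k$, independent of each other and of $T$, set
\[
X^{(1)}=W,\qquad X^{(2)}=\gamma W+\epsilon_21(1<T<2),\qquad X^{(k)}=\epsilon_k\quad(3\le k\le n).
\]
As $\X$ is discrete, $T$ has a conditional density, and hence a hazard, given $\X$.

We check that $\beta_0=e_1$. For $t\le2$ we have $\mu_0(t;e_1)=\int_t^\infty\phi'f=f(t)$, so $r_t\,dF(t)=1(Y\ge t)e^W\,dt$. The first equation in (\ref{pseudo}) thus reads $\E(\X M)=0$, where $M=\Delta-e^WY$. By the symmetry of the signs, only $\E(WM)=0$ needs proof. Outside $(1,2)$, $W=0$. Between consecutive knots $W$ is constant, and $\int(1-t\phi')f\,dt=[tf(t)]=0$ because $tf(t)$ has the same value at all knots. This proves the claim. By the mean value theorem, also $|M|\le1/n$ when $1<T<2$.

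The variables $W$, $\epsilon_21(1<T<2),\epsilon_3,\dots,\epsilon_n$ are uncorrelated under every $P_t$. For $t\le1$ their variances are bounded below, since $P_t$ gives mass bounded away from zero to both $\{3/2<T<2\}$ and $\{T>2\}$. Hence Assumption~\ref{a4} holds, and the only nonzero off-diagonal entries of $\Sigma$ are $\Sigma_{12}=\Sigma_{21}=\gamma\Sigma_{11}$. The remaining assumptions are immediate; the quantities in the original third assumption are bounded on $\Omega$, whose complement has exponentially small probability. For $j=2$ we get $g=e_2-\gamma e_1$, $Z=\epsilon_21(1<T<2)$ and $|g^Tv_i|=|Z_iM_i|\le1/n$.

\emph{The estimator.} Take $\lambda=L\rho$ and $\lambda_2=B\rho$ with $L,B\ge2(A_0+1)$. Lemma~\ref{lem:score} and (\ref{main}) give
\[
\Theta_2^T\dot l_n(\beta_0)=\OP(n^{-1})=o_P(\rho^2),\qquad\hat\sigma_2=\OP(\rho).
\]
Fix $L$ and work on $\mathcal E_{A_0}$, noting that $R\le2$. The constants in the $\mathcal O(\cdot)$ terms below do not depend on $B$, for $n$ large depending on $B$. By Section~\ref{sec:prooflasso}, $u=\hat g-g$ has $\|u\|_1=o(\gamma)$, so $\hat g_1<0$ and $\|\hat g\|_1\le2$. By (\ref{third}) and (\ref{rate}), $\|\hat\Sigma-\Sigma\|_\infty=\mathcal O(\rho)$. Thus, coordinatewise,
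\[
\hat\Sigma\hat g=\tau_2^2e_2+\Sigma u+\mathcal O(\rho).
\]
For $k\ne2$ with $\hat g_k\ne0$, the KKT conditions give $\Sigma_{kk}u_k+\lambda_2\,\mathrm{sign}(\hat g_k)=\mathcal O(\rho)$. When $B$ is large this forces $u_k=\hat g_k=0$ for $k\ge3$, while $u_1=\lambda_2/\Sigma_{11}+\mathcal O(\rho)$. The second coordinate gives $\hat\tau_2^2-\tau_2^2=\gamma\Sigma_{11}u_1+\mathcal O(\rho)=\mathcal O(\rho)$. Hence $\hat\Theta_2-\Theta_2$ is within $\mathcal O(\rho)$ of $\lambda_2e_1/(\Sigma_{11}\hat\tau_2^2)$ in $\ell_1$ norm.

Since $\hat\beta_1>0$, the first coordinate of $\dot l_n(\hat\beta)$ is $-2\lambda$. The integral term in (\ref{decomp}) does not involve $B$, so
\[
\hat b_2-\beta_{02}=\frac{2LB}{\Sigma_{11}\hat\tau_2^2}\,\rho^2+\mathcal O(\rho^2)+o_P(\rho^2).
\]
For large $B$ this exceeds $\rho^2$ with probability tending to one. The studentized statistic is then at least $\sqrt{\log n}\,\rho/\hat\sigma_2$, which tends to infinity in probability.
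\end{proof}

\begin{thebibliography}{99}

\bibitem[Bach(2010)]{bach2010}
Bach, F. (2010). Self-concordant analysis for logistic regression. \emph{Electronic Journal of Statistics} 4, 384--414.

\bibitem[Boucheron et~al.(2013)]{blm2013}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press.

\bibitem[Cox(1972)]{cox1972}
Cox, D. R. (1972). Regression models and life-tables. \emph{Journal of the Royal Statistical Society, Series B} 34, 187--220.

\bibitem[Fang et~al.(2017)]{fang2017}
Fang, E. X., Ning, Y. and Liu, H. (2017). Testing and confidence intervals for high dimensional proportional hazards models. \emph{Journal of the Royal Statistical Society, Series B} 79, 1415--1437.

\bibitem[Hoeffding(1948)]{hoeffding1948}
Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Annals of Mathematical Statistics} 19, 293--325.

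\bibitem[Huang et~al.(2013)]{huang2013}
Huang, J., Sun, T., Ying, Z., Yu, Y. and Zhang, C.-H. (2013). Oracle inequalities for the lasso in the Cox model. \emph{Annals of Statistics} 41, 1142--1165.

\bibitem[Javanmard and Montanari(2014)]{javanmard2014}
Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{Journal of Machine Learning Research} 15, 2869--2909.

\bibitem[Kong and Nan(2014)]{kong2014}
Kong, S. and Nan, B. (2014). Non-asymptotic oracle inequalities for the high-dimensional Cox regression via lasso. \emph{Statistica Sinica} 24, 25--42.

\bibitem[Kong et~al.(2018)]{kong2018}
Kong, S., Yu, Z., Zhang, X. and Cheng, G. (2018). High dimensional robust inference for Cox regression models. arXiv:1811.00535.

\bibitem[Kuchibhotla(2018)]{kuchibhotla2018}
Kuchibhotla, A. K. (2018). Deterministic inequalities for smooth M-estimators. arXiv:1809.05172.

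\bibitem[Lin and Wei(1989)]{lin1989}
Lin, D. Y. and Wei, L. J. (1989). The robust inference for the Cox proportional hazards model. \emph{Journal of the American Statistical Association} 84, 1074--1078.

\bibitem[Struthers and Kalbfleisch(1986)]{struthers1986}
Struthers, C. A. and Kalbfleisch, J. D. (1986). Misspecified proportional hazard models. \emph{Biometrika} 73, 363--369.

\bibitem[van de Geer and B\"uhlmann(2009)]{vdg2009}
van de Geer, S. and B\"uhlmann, P. (2009). On the conditions used to prove oracle results for the Lasso. \emph{Electronic Journal of Statistics} 3, 1360--1392.

\bibitem[van de Geer et~al.(2014)]{vdg2014}
van de Geer, S., B\"uhlmann, P., Ritov, Y. and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. \emph{Annals of Statistics} 42, 1166--1202.

\bibitem[Xia et~al.(2023)]{xia2023}
Xia, L., Nan, B. and Li, Y. (2023). Statistical inference for Cox proportional hazards models with a diverging number of covariates. \emph{Scandinavian Journal of Statistics} 50, 550--571.

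\bibitem[Yu et~al.(2021)]{yu2021}
Yu, Y., Bradic, J. and Samworth, R. J. (2021). Confidence intervals for high-dimensional Cox models. \emph{Statistica Sinica} 31, 243--267.

\bibitem[Zhang and Zhang(2014)]{zhang2014}
Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{Journal of the Royal Statistical Society, Series B} 76, 217--242.

\end{thebibliography}
\end{document}
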